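\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Ring homomorphisms of Murray--von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ring homomorphism from the algebra of operators affiliated with a type II$_1$ von Neumann algebra into the algebra of locally measurable operators of an arbitrary von Neumann algebra is similar to a real $\ast$-homomorphism. The main step shows that a group of invertible operators affiliated with a finite von Neumann algebra is similar to a unitary group whenever it is bounded in measure.
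\end{abstract}

\maketitle

\section{Introduction}

For a von Neumann algebra $\cM$ we write $P(\cM)$ for its projection lattice, and $S(\cM)\subset LS(\cM)$ for its $\ast$-algebras of measurable and locally measurable operators. When $\cM$ is finite these two algebras coincide and form the Murray--von Neumann algebra of $\cM$.

Ring isomorphisms between such algebras are well understood. M.~Mori \cite[Theorem B]{M1} showed that in types I$_\infty$ and III every ring isomorphism $\Phi:LS(\cM)\to LS(\cN)$ is given by
\begin{equation}\label{form}
\Phi(x)=a\Psi(x)a^{-1},
\end{equation}
with $a\in LS(\cN)$ invertible and $\Psi$ a real $\ast$-isomorphism. Sh.~Ayupov and K.~Kudaybergenov \cite[Theorem 1.4]{AK1} proved the same for type II$_1$. In \cite{AK2} they treated isomorphisms between $\ast$-subalgebras of $S(\cM)$ and $S(\cN)$ which contain the II$_1$ factors $\cM$ and $\cN$. The remaining type II$_\infty$ was settled by Mori \cite{M2}; see \cite{Gh} for a recent application. In type I$_n$, $n<\infty$, formula \eqref{form} fails, as one sees by applying a discontinuous automorphism of $\mathbb C$ to the entries of a matrix.

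All these theorems concern bijections. This suggests the following problem.

\begin{ques}\label{ques}
Let $\cM$ be of type II$_1$ and let $\cN$ be any von Neumann algebra. Does \eqref{form} describe all ring homomorphisms from $S(\cM)$ into $LS(\cN)$, whatever their kernel and range?
\end{ques}

The proof in \cite{AK1} uses $\Phi^{-1}$ throughout. Moreover, its key step \cite[Lemma 5.2]{AK1}, which finds large corners of $\cM$ that are mapped to bounded operators, is false for embeddings. Indeed, let $\cM$ be a II$_1$ factor, let $p\in P(\cM)$ have trace $\frac12$, and put $\cN=\cM\overline\otimes L_\infty(0,1)$, $a(t)=\one+t^{-1}p$, $\Phi(x)=a(x\otimes 1)a^{-1}$. Every corner $q\cM q$ with $\tau(q)>\frac12$ contains an element $x$ with $px(\one-p)\ne0$, and then $\Phi(x)$ is unbounded.

In this paper we answer Question~\ref{ques} affirmatively by a different method.

Section 2 fixes the terminology and collects the standard facts that we use. Sections 3 and 4 contain the two ingredients of the proof. The first is an automatic continuity theorem, which needs no assumption on the range.

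\begin{theorem}\label{cont}
Let $\cB$ be a unital real $F$-algebra containing a dyadic system (see 2.2), and let $\cN$ be a finite von Neumann algebra. Then every ring homomorphism from $\cB$ into $S(\cN)$ is real-linear and continuous in the local measure topology.
\end{theorem}

If $\cM$ is of type II$_1$, this applies to $\cB=\cM$ with the norm topology. For countably decomposable $\cM$ it also applies to $\cB=S(\cM)$ with the measure topology. The second ingredient is the following unitarization theorem.

\begin{theorem}\label{unit}
Let $\cN$ be a finite von Neumann algebra and let $G$ be a subgroup of the group of invertible elements of $S(\cN)$. If $G$ is bounded in the local measure topology, then there is a positive invertible $a\in S(\cN)$ such that $a^{-1}ga$ is unitary for every $g\in G$.
\end{theorem}

For norm bounded groups this is due to F.-H.~Vasilescu and L.~Zsid\'o \cite{VZ}; see \cite{Mig,Sav} for a geometric proof and an extension to groupoids. Their arguments rely on weak compactness or on circumcenters for an $L_2$-metric, and neither is available under boundedness in measure. Theorem~\ref{unit} is a noncommutative analogue of the results of C.~Moore and K.~Schmidt \cite{MS,Sch} on cocycles that are bounded in probability. It also gives a version of Kadison's similarity statement for homomorphisms of $C^\ast$-algebras into $S(\cN)$ (Lemma~\ref{cstar}). The solution of Kadison's problem announced in \cite{OA} concerns norm bounded homomorphisms and is not used here.

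In Section 5 we obtain the main result.

\begin{theorem}\label{main}
Let $\cM$ be a von Neumann algebra of type II$_1$, let $\cN$ be a von Neumann algebra, and let $\Phi:\cA\to LS(\cN)$ be a ring homomorphism, where either
\begin{itemize}
\item[(i)] $\cA=S(\cM)$ and $\cN$ is arbitrary, or
\item[(ii)] $\cA$ is any subring with $\cM\subset\cA\subset S(\cM)$ and $\cN$ is finite.
\end{itemize}
Then there are an invertible element $a\in LS(\cN)$ and a real $\ast$-homomorphism $\Psi:\cA\to LS(\cN)$ such that $\Psi(\cM)\subset\cN$, the projection $\Psi(\one)$ is finite, and
$$
\Phi(x)=a\Psi(x)a^{-1},\qquad x\in\cA .
$$
In case {\rm(i)}, if $\cM$ is countably decomposable, then $\Psi|_\cM$ is normal.
\end{theorem}

If $\Phi$ is a bijection of $S(\cM)$ onto $S(\cN)$, then $\Psi$ and $\Psi^{-1}$ preserve unitaries, so $\Psi(\cM)=\cN$ and we recover \cite[Theorem 1.4]{AK1}. The hypothesis $\cM\subset\cA$ cannot be omitted, by \cite[Section 4]{AK2}.

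Our first corollary extends \cite[Corollary 1.5]{AK1}, and the type II$_1$ case of \cite[Theorem 1.4]{M2}, from lattice isomorphisms to lattice homomorphisms. Here $l(x)$ is the left support of $x$.

\begin{corollary}\label{lattice}
Let $\cM$ be of type II$_1$ and let $\cN$ be finite. Every lattice homomorphism $\Theta:P(\cM)\to P(\cN)$ preserving $0$ and $\one$ has the form
$$
\Theta(p)=l(a\Psi(p)),
$$
where $a\in S(\cN)$ is invertible and $\Psi:\cM\to\cN$ is a unital real $\ast$-homomorphism. For countably decomposable $\cM$, an injective such $\Theta$ exists if and only if there is an injective normal unital real $\ast$-homomorphism from $\cM$ into $\cN$.
\end{corollary}

\begin{corollary}\label{deriv}
Let $\cM$ be a unital von Neumann subalgebra of type II$_1$ of a finite von Neumann algebra $\cN$, and let $\cA$ be a ring with $\cM\subset\cA\subset S(\cM)$. If $D:\cA\to S(\cN)$ is additive and $D(xy)=D(x)y+xD(y)$ for all $x,y\in\cA$, then there is $k\in S(\cN)$ such that $D(x)=xk-kx$ for all $x\in\cA$.
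\end{corollary}

For $\cM=\cN$ and $\cA=S(\cM)$ this is known: see \cite{BKS} for linear and \cite{HKS} for additive derivations.

\section{Preliminaries}

\subsection{Various homomorphisms of $\ast$-algebras}
A \emph{ring homomorphism} is an additive and multiplicative map, not necessarily unital. Between real algebras such a map is $\mathbb Q$-linear. A \emph{real $\ast$-homomorphism} is a real-linear ring homomorphism that preserves the involution. An \emph{$F$-algebra} is a topological algebra whose topology is given by a complete translation invariant metric.

\subsection{Dyadic systems}
A \emph{dyadic system} in a unital ring is a family $\{f^{(n)}_{ij}: n\ge1,\ i,j=1,2\}$ such that
$$
f^{(n)}_{ij}f^{(n)}_{kl}=\delta_{jk}f^{(n)}_{il},\qquad f^{(n)}_{11}+f^{(n)}_{22}=\one,
$$
and elements with different upper indices commute. The products $f^{(1)}_{i_1j_1}\cdots f^{(n)}_{i_nj_n}$ form a system of $2^n\times2^n$ matrix units $e^{(n)}_{ij}$ with $\sum_i e^{(n)}_{ii}=\one$. Repeated halving of projections shows that every type II$_1$ von Neumann algebra contains a dyadic system with $(f^{(n)}_{ij})^\ast=f^{(n)}_{ji}$.

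\subsection{Measurable operators}
We refer to \cite{Ber,MC} for the facts in this subsection. Spectral projections are denoted by $\chi_E(\cdot)$. An affiliated operator $x$ belongs to $S(\cN)$ if $\chi_{(\lambda,\infty)}(|x|)$ is finite for some $\lambda$. It belongs to $LS(\cN)$ if $z_nx\in S(\cN)$ for some central projections $z_n\uparrow\one$. The left and right supports $l(x)$, $r(x)$ are equivalent, and $xy=0$ if and only if $r(x)l(y)=0$. For $p\in P(\cN)$ we identify $pLS(\cN)p$ with $LS(p\cN p)$.

Let $e\in LS(\cN)$ be an idempotent, $p=l(e)$ and $u=e-p$. Then $pe=e$ and $ep=p$. Hence $pu=u$, $up=0$, $u^2=0$, and
\begin{equation}\label{idem}
(\one+u)\,e\,(\one+u)^{-1}=p .
\end{equation}

Now let $\cN$ be finite. Then $S(\cN)$ consists of all closed densely defined affiliated operators and is a regular ring. Each $x\in S(\cN)$ has a partial inverse $i(x)=r(x)i(x)l(x)$ with $xi(x)=l(x)$ and $i(x)x=r(x)$. In particular, a positive element with support $\one$ is invertible. Inversion reverses the order of positive invertible elements.

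\subsection{The measure topology}
Let $\tau$ be a faithful normal tracial state on $\cN$, and put $\|x\|_1=\tau(|x|)$. The singular values
$$
\mu_t(x)=\inf\{\lambda\ge0:\tau(\chi_{(\lambda,\infty)}(|x|))\le t\},\qquad t>0,
$$
are monotone on positive operators and satisfy \cite{FK}
\begin{equation}\label{mu}
\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad \mu_{s+t}(xy)\le\mu_s(x)\mu_t(y).
\end{equation}
The $F$-norm $\|x\|_S=\inf_{t>0}(t+\mu_t(x))\le1$ defines the measure topology. In this topology $S(\cN)$ is an $F$-algebra with continuous involution and closed positive cone \cite{Nel}. Convergence and boundedness in $S(\cN)$ will always refer to it. Thus $K$ is bounded if and only if $\sup_{x\in K}\mu_t(x)<\infty$ for every $t>0$. We use the following facts freely.
\begin{itemize}
\item Sums, products, adjoints and closures of bounded sets are bounded. If $x_n\to0$ and $\{y_n\},\{z_n\}$ are bounded, then $y_nx_nz_n\to0$.
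\item On norm bounded subsets of $\cN$, convergence in measure, in $\|\cdot\|_1$ and in the strong operator topology coincide.
\item The map $x\mapsto x^{1/2}$ is continuous on the positive cone \cite{Tik}.
\item The rank $\rk(x)=\tau(l(x))=\tau(r(x))$ is subadditive. We have $\rk(xy)\le\min\{\rk(x),\rk(y)\}$, and $\|x\|_1\le\|x\|\rk(x)$ for $x\in\cN$.
\item $\mu_t(x)>0$ if and only if $t<\rk(x)$. By \eqref{mu}, each set $\{x:\rk(x)\le\rho\}$ is therefore closed.
\end{itemize}

\subsection{Reduction to a finite trace and to unital homomorphisms}
A finite von Neumann algebra $\cN$ is a product of algebras $z_i\cN$ having faithful normal tracial states. Then $S(\cN)=\prod_iS(z_i\cN)$, and the local measure topology is the product of the measure topologies. Theorems~\ref{cont} and~\ref{unit} can be checked in each coordinate. Accordingly, in Sections 3 and 4 the algebra $\cN$ has a faithful normal tracial state $\tau$.

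If $\Phi$ is a ring homomorphism from a unital ring into $LS(\cN)$, apply \eqref{idem} to $e=\Phi(\one)$. After conjugation by $\one+u$, the map $\Phi$ becomes a unital homomorphism into $LS(p\cN p)$. An invertible element $a$ of this corner gives the invertible element $a+\one-p$ of $LS(\cN)$. So it is enough to prove Theorems~\ref{cont} and~\ref{main} for unital $\Phi$.

\section{Real-linearity and continuity of ring homomorphisms}

Let $\cB$ be as in Theorem~\ref{cont}, let $|x|_\cB$ be the distance from $x$ to $0$, and let $\Phi:\cB\to S(\cN)$ be a unital ring homomorphism. Put $\cB_0=\cB$, and let $\cB_n$ be the commutant in $\cB$ of all $f^{(k)}_{ij}$ with $k\le n$. The separating spaces
$$
\Sigma_n=\{y\in S(\cN):\ \Phi(x_k)\to y\ \text{ for some sequence } x_k\to0 \text{ in }\cB_n\}
$$
are $\mathbb Q$-linear subspaces. We shall prove that $\Sigma_0=\{0\}$ by a gliding hump argument modelled on \cite[Sections 3, 4]{AK1}. Surjectivity is replaced by a lower bound for ranks in $\Sigma_n$ that does not depend on $n$. The next two lemmas adapt classical arguments on matrix spaces of bounded rank \cite{Fl,FR}.

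\begin{lemma}\label{flanders}
Let $V\subset S(\cN)$ be a $\mathbb Q$-linear subspace and $\rho=\sup_{v\in V}\rk(v)$. Then for all $z,v\in V$
$$
\rk\big((\one-l(z))\,v\,(\one-r(z))\big)\le\rho-\rk(z).
$$
\end{lemma}

\begin{proof}
Put $f=\one-l(z)$ and $e=\one-r(z)$. For rational $t\neq0$ the element
$$
(l(z)+t^{-1}f)(z+tv)=z+t\,l(z)v+fv
$$
has rank at most $\rho$. Letting $t\to0$ we get $\rk(z+fv)\le\rho$. Since $i(z)f=0$, we have
$$
z+fv=(\one+fv\,i(z))(z+fve),
$$
and the first factor is invertible because $(fv\,i(z))^2=0$. The elements $z$ and $fve$ have orthogonal left supports and orthogonal right supports. Hence $\rk(z+fv)=\rk(z)+\rk(fve)$.
\end{proof}

\begin{lemma}\label{half}
If $y\in\Sigma_0$, then $\sup_{z\in\Sigma_n}\rk(z)\ge\frac12\rk(y)$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Fix $n$ and write $e_{ij}=e^{(n)}_{ij}$, $E_{ij}=\Phi(e_{ij})$. The positive element $h=\sum_{i,j}E_{ij}^\ast E_{ij}$ has support $\one$ because $\sum_iE_{ii}=\one$. Also
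$$
hE_{kl}=\sum_iE_{ik}^\ast E_{il}=E_{lk}^\ast h .
$$
Conjugating $\Phi$ and $y$ by $h^{1/2}$ does not change ranks, so we may assume that $E_{kl}^\ast=E_{lk}$.

The continuous map $x\mapsto\sum_le_{li}xe_{jl}$ sends $\cB$ into $\cB_n$. Therefore
$$
y_{ij}:=\sum_lE_{li}yE_{jl}\in\Sigma_n,\qquad y=\sum_{i,j}E_{ij}y_{ij}.
$$
Let $\rho=\sup_{z\in\Sigma_n}\rk(z)$ and $\varepsilon>0$. Choose $z\in\Sigma_n$ with $\rk(z)\ge\rho-\varepsilon$. This element commutes with the $\ast$-algebra spanned by the $E_{ij}$, and hence so do $f=\one-l(z)$ and $e=\one-r(z)$. By Lemma~\ref{flanders}, the element $fye=\sum_{i,j}E_{ij}fy_{ij}e$ has rank at most $4^n\varepsilon$. The element $y-fye=l(z)y+fy\,r(z)$ has rank at most $2\rho$. Thus $\rk(y)\le2\rho+4^n\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{hump}
$\Sigma_0=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $0\ne y\in\Sigma_0$, and put $t=\rk(y)/16$. Set
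$$
s_n=f^{(n)}_{12}+f^{(n)}_{21},\quad v_n=f^{(n)}_{11}-f^{(n)}_{22},\quad U_n=\Phi(s_n),\quad V_n=\Phi(v_n).
$$
Then $s_n^2=v_n^2=\one$ and $v_ns_nv_n=-s_n$.

We claim that for any $n\ge1$ and $C>0$ there is $a\in\cB_n$ with
\begin{equation}\label{big}
|s_na|_\cB\le2^{-n},\qquad \mu_{6t}(\Phi(a))\ge C.
\end{equation}
Indeed, Lemma~\ref{half} gives $z\in\Sigma_n$ with $\rk(z)>7t$. Multiplying $z$ by an integer, we may assume that $\mu_{7t}(z)\ge C+1$. By the definition of $\Sigma_n$, there is $a\in\cB_n$ with $|s_na|_\cB\le2^{-n}$ and $\mu_t(z-\Phi(a))\le1$. Now \eqref{mu} gives \eqref{big}.

We construct elements $a_n\in\cB_n$ and $x_n=s_na_n$ inductively. Given $x_1,\dots,x_{n-1}$, put
\begin{gather*}
h_n=\sum_{k<n}(x_k-v_nx_kv_n),\\
C_n=1+\mu_t(U_n)+\mu_t(U_nV_n)\mu_t(V_n)+\mu_t(U_n\Phi(h_n)),
\end{gather*}
and let $a_n$ satisfy \eqref{big} with $C=nC_n$. The series $x=\sum_kx_k$ converges in $\cB$. The element $v_n$ anticommutes with $x_n$ and commutes with $x_k$ for $k>n$. Hence $x-v_nxv_n=h_n+2x_n$. Multiplying by $s_n$ on the left and applying $\Phi$, we find
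$$
2\Phi(a_n)=U_n\Phi(x)-U_nV_n\Phi(x)V_n-U_n\Phi(h_n).
$$
By \eqref{mu},
$$
2nC_n\le\mu_{6t}(2\Phi(a_n))\le C_n\big(\mu_t(\Phi(x))+1\big)
$$
for every $n$. This is impossible, since $\mu_t(\Phi(x))<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cont}]
By Lemma~\ref{hump} and additivity, $\Phi$ has closed graph. If rational numbers $r_k$ converge to $\lambda$, then $r_kx\to\lambda x$ and $\Phi(r_kx)=r_k\Phi(x)\to\lambda\Phi(x)$. Hence $\Phi(\lambda x)=\lambda\Phi(x)$. Finally, a linear map with closed graph between $F$-spaces is continuous \cite[Theorem 2.15]{Ru}.
\end{proof}

\section{Unitarization of groups bounded in measure}

Let $\PP$ be the set of positive invertible elements of $S(\cN)$. An invertible $g\in S(\cN)$ acts on $\PP$ by $g\cdot a=gag^\ast$. To prove Theorem~\ref{unit} we must find a point of $\PP$ fixed by $G$. We do this with an equivariant barycenter which needs no integrability. For matrices and bounded operators, the equation defining it is that of the S-divergence mean \cite{Sra}, one of the generalized Karcher equations of \cite{Pal}.

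Call a nonempty set $K\subset\PP$ \emph{tight} if $K$ and $K^{-1}$ are bounded. Then $K^{1/2}$ and $K^{-1/2}$ are also bounded. The closure of a tight set in $S(\cN)$ is again a tight subset of $\PP$. Indeed, if a sequence $\{a_n\}\subset K$ converges, the identity $a_n^{-1}-a_k^{-1}=a_n^{-1}(a_k-a_n)a_k^{-1}$ shows that the inverses converge too.

For $a,b\in\PP$ put
$$
w(a,b)=b^{1/2}(a+b)^{-1}b^{1/2}=(\one+b^{-1/2}ab^{-1/2})^{-1}.
$$
This is an element of $\cN$ with $0\le w(a,b)\le\one$, and it is decreasing in $a$.

\begin{lemma}\label{w}
Let $a,a',b\in\PP$.
\begin{itemize}
\item[(a)] $w(a^{-1},b^{-1})=\one-w(a,b)$ and $\tau(w(a,b))+\tau(w(b,a))=1$.
\item[(b)] For invertible $g$ we have $w(g\cdot a,g\cdot b)=uw(a,b)u^\ast$, where $u$ is a unitary independent of $a$.
\item[(c)] $\|w(a,b)-w(a',b)\|_1\le\rk(a-a')$, and the map $a\mapsto w(a,b)$ is continuous.
\item[(d)] If $K$ is tight and $b_n\to b$ in $\PP$, then
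$$\sup_{a\in K}\|w(a,b_n)-w(a,b)\|_1\to0.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first identity is $(\one+y^{-1})^{-1}=\one-(\one+y)^{-1}$ for $y=b^{-1/2}ab^{-1/2}$. For the second, put $s=(a+b)^{-1/2}$. Then $\tau(w(a,b))=\tau(sbs)$ and $\tau(w(b,a))=\tau(sas)$.

(b) Take $u=(gbg^\ast)^{1/2}(g^\ast)^{-1}b^{-1/2}$.

(c) The difference has norm at most $1$ and equals
$$
b^{1/2}(a+b)^{-1}(a'-a)(a'+b)^{-1}b^{1/2}.
$$
Both resolvents are dominated by $b^{-1}$, so both assertions follow.

(d) The operators $(a+b_n)^{-1}$ and $(a+b)^{-1}$ are dominated by $a^{-1}$, so they range over a bounded set. Hence their difference $(a+b_n)^{-1}(b-b_n)(a+b)^{-1}$ tends to $0$ uniformly in $a\in K$. Since $b_n^{1/2}\to b^{1/2}$, we get $w(a,b_n)\to w(a,b)$ uniformly in measure, and thus uniformly in $\|\cdot\|_1$.
\end{proof}

A \emph{mean} on $K\subset\PP$ is a state $m$ on $\ell_\infty(K)$, which we write as an integral. It can be regarded as a mean on any larger set. For a norm bounded function $F:K\to\cN$, define $\int F\,dm\in\cN$ by
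$$
\varphi\Big(\int F\,dm\Big)=\int\varphi(F(a))\,dm(a),\qquad\varphi\in\cN_\ast .
$$
This integral preserves order, commutes with multiplication by elements of $\cN$, and satisfies $\|\int F\,dm\|_1\le\sup_a\|F(a)\|_1$. For $b\in\PP$ put
$$
W_m(b)=\int w(a,b)\,dm(a),\qquad \Delta_m(b)=\|W_m(b)-\tfrac12\one\|_1 .
$$
We call $b$ a \emph{barycenter} of $m$ if $\Delta_m(b)=0$. Let $g\cdot m$ and $\check m$ be the images of $m$ under $a\mapsto g\cdot a$ and $a\mapsto a^{-1}$. By Lemma~\ref{w}(a),(b),
\begin{equation}\label{equiv}
\Delta_{g\cdot m}(g\cdot b)=\Delta_m(b)=\Delta_{\check m}(b^{-1}).
\end{equation}

The next lemma is the key estimate. Its proof combines monotonicity with a trace identity, in the spirit of Crandall and Tartar \cite{CT}.

\begin{lemma}\label{stab}
For every tight set $K$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If $m$ is a mean on $K$, and $b,c\in K$ satisfy $\Delta_m(b)\le\delta$ and $\Delta_m(c)\le\delta$, then $\|b-c\|_S\le\varepsilon$.
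\end{lemma}

\begin{proof}
Let $m_n$ be means on $K$ and let $b_n,c_n\in K$ satisfy
$$
\delta_n:=\Delta_{m_n}(b_n)+\Delta_{m_n}(c_n)\to0 .
$$
We must show that $b_n-c_n\to0$. Act by $b_n^{-1/2}$ on $m_n,b_n,c_n$, and replace $K$ by the tight set $\{b^{-1/2}ab^{-1/2}:a,b\in K\}$. By \eqref{equiv} and the boundedness of $\{b_n^{1/2}\}$, this reduces the problem to the case $b_n=\one$.

Let $a,c\in\PP$. Put $p=\chi_{(1,\infty)}(c)$, $q=\one-p$ and $c'=\one+(c-\one)_+$. Since $c\le c'$ and $pc^{1/2}=pc'^{1/2}$, we have
$$
p\,w(a,c)\,p\ge p\,w(a,c')\,p .
$$
Since $\one\le c'$ and $qc'^{1/2}=q$, we have
$$
q\,w(a,\one)\,q\ge q\,w(a,c')\,q .
$$
Add the traces of these inequalities and use Lemma~\ref{w}(a). This gives
\begin{equation}\label{key}
\tau\big(p(w(a,c)-w(a,\one))\big)\ge\tau\big(w(a,c')-w(a,\one)\big)=\tau(Q(a,c)),
\end{equation}
where
$$
Q(a,c)=w(\one,a)-w(c',a)=a^{1/2}(a+\one)^{-1}(c-\one)_+(a+c')^{-1}a^{1/2}.
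$$
Note that $0\le Q(a,c)\le\one$, and that $p$ does not depend on $a$.

Take $c=c_n$ in \eqref{key} and integrate with respect to $m_n$. We obtain $\int\tau(Q(a,c_n))\,dm_n(a)\le\delta_n$. So there are $a_n\in K$ with $Q(a_n,c_n)\to0$. By tightness,
$$
(c_n-\one)_+=(a_n+\one)a_n^{-1/2}\,Q(a_n,c_n)\,a_n^{-1/2}(a_n+c_n')\to0 .
$$
By \eqref{equiv}, the same argument applies to $K^{-1}$, $\check m_n$, $c_n^{-1}$ and yields $(c_n^{-1}-\one)_+\to0$. Since $(\one-c_n)_+\le(c_n^{-1}-\one)_+$, we conclude that $c_n\to\one$.
\end{proof}

\begin{lemma}\label{tight}
If $K$ is tight, then so is the set $B(K)$ of all barycenters of means on $K$. Moreover, $K\subset B(K)$.
\end{lemma}

\begin{proof}
Each $a\in K$ is a barycenter of the point mass at $a$. Given $\eta>0$, choose $C>0$ with $\tau(\chi_{(C,\infty)}(a))\le\eta$ for all $a\in K$. Let $b$ be a barycenter of a mean $m$ on $K$, and let $p=\chi_{(3C,\infty)}(b)$. For $a\in K$ put $a_0=\min(a,C)$. Then $\rk(a-a_0)\le\eta$ and
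$$
w(a_0,b)\ge w(C\one,b)=b(b+C\one)^{-1}\ge\tfrac34p .
$$
By Lemma~\ref{w}(c), $\tau(p\,w(a,b))\ge\frac34\tau(p)-\eta$. Integration gives $\frac12\tau(p)\ge\frac34\tau(p)-\eta$, that is, $\mu_{4\eta}(b)\le3C$. Thus $B(K)$ is bounded. By \eqref{equiv}, $B(K)^{-1}=B(K^{-1})$, so this set is bounded as well.
\end{proof}

\begin{lemma}\label{bary}
Every mean $m$ on a tight set $K$ has a unique barycenter $\beta(m)\in\PP$. For invertible $g$ we have $\beta(g\cdot m)=g\cdot\beta(m)$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{stab}, applied to $K$ with two barycenters adjoined. Equivariance then follows from \eqref{equiv}. It remains to prove existence.

Suppose first that $K$ lies in $I=\{b:\lambda^{-1}\one\le b\le\lambda\one\}$ for some $\lambda\ge1$. We use monotone iteration, as in \cite{HL}. For $b\in I$ put
$$
T(b)=2\int(a^{-1}+b^{-1})^{-1}dm(a)=2b^{1/2}(\one-W_m(b))b^{1/2}.
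$$
The first expression shows that $T$ is order preserving and maps $I$ into $I$. The second, with Lemma~\ref{w}(d), shows that $T$ is continuous. The sequence $T^n(\lambda\one)$ decreases, so it converges strongly, and hence in measure, to some $b\in I$. Then $T(b)=b$, which means that $W_m(b)=\frac12\one$.

In the general case put $\theta_n(s)=\min\{\max\{s,1/n\},n\}$. By tightness,
$$
\eta_n:=\sup_{a\in K}\rk(a-\theta_n(a))\to0 .
$$
Let $b_n$ be the barycenter of the image of $m$ under $a\mapsto\theta_n(a)$; it exists by the first case. Since $\theta_n(a)\le\one+a$ and $\theta_n(a)^{-1}\le\one+a^{-1}$, the set $\bigcup_n\theta_n(K)$ is tight. By Lemma~\ref{tight}, so is $\{b_n\}$. By Lemma~\ref{w}(c), $\Delta_m(b_n)\le\eta_n$. Lemma~\ref{stab}, applied to $K\cup\{b_n:n\ge1\}$, now shows that $\{b_n\}$ is a Cauchy sequence. Its limit $b$ lies in $\PP$, and $\Delta_m(b)=0$ by Lemma~\ref{w}(d).
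\end{proof}

From now on $G$ is a bounded group of invertible elements of $S(\cN)$. By Lemmas~\ref{tight} and~\ref{bary}, the sets
$$
K_0=\{gg^\ast:g\in G\},\qquad K_1=\overline{B(K_0)},\qquad K_2=B(K_1)
$$
are tight and $G$-invariant. The formula
$$
d(x,y)=\sup_{g\in G}\|g(x-y)g^\ast\|_S
$$
defines a $G$-invariant metric on $S(\cN)$. Since $G$ is bounded, $d$ is uniformly equivalent to the metric $\|x-y\|_S$. In particular $d$ is complete, and it can be used in the conclusion of Lemma~\ref{stab}.

The group $G$ need not be amenable, so we cannot simply average over it. We use instead a Baire category argument of the kind known from proofs of the Ryll-Nardzewski theorem, cf. \cite{NA}.

\begin{lemma}\label{countable}
Every countable subgroup $H\subset G$ fixes a point $b_H\in K_2$.
\end{lemma}

\begin{proof}
Put $K_H=\{hh^\ast:h\in H\}\subset K_0$. The spectral projections of the elements of $K_H$ generate a von Neumann subalgebra $\cN_H$ with separable predual. Lemma~\ref{bary}, applied in $\cN_H$ and in $\cN$, shows that $B(K_H)\subset S(\cN_H)$. Hence $B(K_H)$ is separable. Choose a dense sequence $\{c_j\}$ in it.

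The group $H$ acts by homeomorphisms on the weak$^\ast$ compact space of means on $K_H$. By Zorn's lemma this space contains a minimal nonempty closed $H$-invariant subset $X$. We claim that $\beta(X)$ is totally bounded.

Let $\varepsilon>0$. Take $\delta$ from Lemma~\ref{stab} for the set $K_1$ and the metric $d$, and put
$$
F_j=\{m\in X:\Delta_m(c_j)\le\delta\}.
$$
These sets are closed, because
$$
\Delta_m(c)=\sup_{y\in\cN,\ \|y\|\le1}\Big|\int\tau(y\,w(a,c))\,dm(a)-\tfrac12\tau(y)\Big|
$$
is lower semicontinuous in $m$. They cover $X$ by Lemma~\ref{w}(d), since $\beta(m)$ can be approximated by the $c_j$. By Baire's theorem, some $F_j$ contains a nonempty relatively open subset $O$ of $X$. For $m\in O$, Lemma~\ref{stab} gives $d(\beta(m),c_j)\le\varepsilon$. By minimality the translates of $O$ cover $X$, and by compactness $X=h_1\cdot O\cup\dots\cup h_k\cdot O$ for some $h_i\in H$. As $\beta$ is equivariant and $d$ is invariant, $\beta(X)$ is covered by the closed balls of radius $\varepsilon$ centered at the points $h_i\cdot c_j$. The claim is proved.

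Thus $Y=\overline{\beta(X)}\subset K_1$ is a compact metric space on which $H$ acts by isometries. The isometry group of $Y$ is compact. Pushing forward its Haar measure by an orbit map, we get an $H$-invariant state $\nu$ on $C(Y)$. Extend $\nu$ to a mean $m$ on $Y$. For $h\in H$, the mean $h\cdot m$ also extends $\nu$. The functions $a\mapsto\tau(y\,w(a,c))$, $y\in\cN$, are continuous by Lemma~\ref{w}(c), so $W_{h\cdot m}(c)=W_m(c)$ for all $c\in\PP$. Therefore $h\cdot\beta(m)=\beta(h\cdot m)=\beta(m)$, and we take $b_H=\beta(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit}]
The countable subgroups of $G$ form a directed set. Choose an ultrafilter $\mathcal U$ on it that contains all tails $\{H:H\supset H_0\}$, and define a mean on $K_2$ by
$$
m(f)=\lim_{H\to\mathcal U}f(b_H),\qquad f\in\ell_\infty(K_2).
$$
For $g\in G$ we have $g\cdot b_H=b_H$ whenever $g\in H$, so $g\cdot m=m$. Hence $b=\beta(m)$ satisfies $gbg^\ast=b$ for all $g\in G$. With $a=b^{1/2}$, the invertible element $u=a^{-1}ga$ satisfies $uu^\ast=\one$, so it is unitary.
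\end{proof}

\section{General form of ring homomorphisms}

We now combine Theorems~\ref{cont} and~\ref{unit}. In this section $\cN$ is no longer assumed to have a faithful finite trace.

\begin{lemma}\label{cstar}
Let $\cB$ be a unital $C^\ast$-algebra and let $\cN$ be finite. Suppose that $\Phi:\cB\to S(\cN)$ is a unital real-linear ring homomorphism, continuous from the norm topology to the local measure topology. Then there is a positive invertible $a\in S(\cN)$ such that $\Psi=a^{-1}\Phi(\cdot)a$ is a real $\ast$-homomorphism from $\cB$ into $\cN$.
\end{lemma}

\begin{proof}
A continuous linear map sends bounded sets to bounded sets. So Theorem~\ref{unit} applies to the image of the unitary group of $\cB$. With the resulting $a$, the element $\Psi(u)$ is unitary for each unitary $u\in\cB$, and $\Psi(u^\ast)=\Psi(u)^{-1}=\Psi(u)^\ast$. It remains to note that $\cB$ is the real linear span of its unitaries.
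\end{proof}

\begin{lemma}\label{finite}
Let $\cM$ be of type II$_1$. If there is a unital ring homomorphism $\Phi:S(\cM)\to LS(\cN)$, then $\cN$ is finite.
\end{lemma}

\begin{proof}
Otherwise, cutting by a central projection, we may assume that $\cN$ is nonzero and properly infinite. Take a dyadic system in $\cM$ as in 2.2. The projections $p_n=f^{(1)}_{11}\cdots f^{(n-1)}_{11}f^{(n)}_{22}$ are mutually orthogonal, so $x=\sum_nnp_n$ belongs to $S(\cM)$. Put $y=\Phi(x)$. There are a nonzero central projection $z\in\cN$ and $\lambda>0$ such that $z\chi_{(\lambda,\infty)}(|y|)$ is finite.

Fix an integer $n>\lambda$ and put $q=l(\Phi(p_n))$. From $y\Phi(p_n)=n\Phi(p_n)$ we get $yq=nq$. The projection $e=q\wedge\chi_{[0,\lambda]}(|y|)$ satisfies $ye=ne$ and $\|ye\|\le\lambda$, so $e=0$. Consequently $q\precsim\chi_{(\lambda,\infty)}(|y|)$, and $zq$ is finite.

We have $p_n=e^{(n)}_{kk}$ for some $k$, and therefore
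$$
z=\sum_{i=1}^{2^n}\Phi(e^{(n)}_{ik})\,zq\,\Phi(p_n)\Phi(e^{(n)}_{ki}).
$$
The left support of each summand is equivalent to a subprojection of $zq$. Thus $z$ is dominated by a join of finitely many finite projections, so it is finite. This contradicts proper infiniteness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By 2.5 we may assume that $\Phi$ is unital. Then $\cN$ is finite, by hypothesis in case (ii) and by Lemma~\ref{finite} in case (i). Theorem~\ref{cont} with $\cB=\cM$ shows that $\Phi|_\cM$ satisfies the assumptions of Lemma~\ref{cstar}. So there is an invertible $a\in S(\cN)$ such that the unital ring homomorphism
$$
\Psi=a^{-1}\Phi(\cdot)a:\cA\to S(\cN)
$$
restricts to a real $\ast$-homomorphism from $\cM$ into $\cN$.

Let $x\in\cA$ have polar decomposition $x=u|x|$. Then $|x|=u^\ast x$ and $x^\ast=u^\ast xu^\ast$ belong to $\cA$. Put $z=(\one+|x|)^{-1}$ and $y=xz$. Then $y,z\in\cM$ and $z^{-1}\in\cA$, so $\Psi(z)$ is self-adjoint and invertible. Hence
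$$
\Psi(x^\ast)=\Psi(z^{-1}y^\ast)=\Psi(z)^{-1}\Psi(y)^\ast=\big(\Psi(y)\Psi(z)^{-1}\big)^\ast=\Psi(x)^\ast .
$$
Also $\Psi(\lambda x)=\Psi(\lambda\one)\Psi(x)=\lambda\Psi(x)$ for real $\lambda$. Thus $\Psi$ is a real $\ast$-homomorphism on $\cA$.

Finally, let $\cA=S(\cM)$ with $\cM$ countably decomposable. Then $\cM$ has a faithful normal tracial state, and $\Psi$ is continuous by Theorem~\ref{cont} with $\cB=S(\cM)$. Let $0\le x_\alpha\uparrow x$ in $\cM$. Then $x_\alpha\to x$ in measure, so $\Psi(x_\alpha)\to\Psi(x)$. The norm bounded increasing net $\Psi(x_\alpha)$ also converges to its supremum in the local measure topology. Hence $\Psi(x_\alpha)\uparrow\Psi(x)$.
\end{proof}

\begin{remark}\rm
Let $\cM$ be countably decomposable. Every normal real $\ast$-homomorphism $\Psi:\cM\to\cN$ with $p=\Psi(\one)$ finite is continuous from the measure topology to the local measure topology of $S(p\cN p)$. It therefore extends to $S(\cM)$. So in this case Theorem~\ref{main} lists exactly the ring homomorphisms from $S(\cM)$ into $LS(\cN)$.
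\end{remark}

To pass to lattices we need von Neumann's coordinatization argument \cite[Part II]{Neu} for homomorphisms. The argument is classical, and we include it for completeness.

\begin{lemma}\label{coord}
For $\Theta$ as in Corollary~\ref{lattice} there is a unital ring homomorphism $\Phi:S(\cM)\to S(\cN)$ such that $\Theta(l(x))=l(\Phi(x))$ for all $x\in S(\cM)$.
\end{lemma}

\begin{proof}
Put $R=S(\cM)$ and $S=S(\cN)$. The principal right ideals of the regular ring $R$ form a lattice $L(R)$ under sum and intersection, and $xR\mapsto l(x)$ identifies it with $P(\cM)$. So we regard $\Theta$ as a map $L(R)\to L(S)$.

Split $\one\in\cM$ into three equivalent projections. As a right module, $R=X_1\oplus X_2\oplus X_3$ is then a sum of three copies of one module $X$. As a ring, $R=M_3(R_0)$, where $R_0=\operatorname{End}_R(X)$ is regular. Let $\iota_i:X\to X_i$ be the identifications. For $i\ne j$ and $x\in R_0$ put
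$$
\Gamma_{ij}(x)=\{\iota_i\xi-\iota_jx\xi:\xi\in X\}.
$$
These are precisely the complements of $X_j$ in $X_i+X_j$. For distinct $i,j,k$, direct computation gives
\begin{gather}
\Gamma_{ik}(yx)=(\Gamma_{ij}(x)+\Gamma_{jk}(y))\cap(X_i+X_k),\label{mult}\\
\Gamma_{13}(x+y)=\big([(\Gamma_{12}(1)+X_3)\cap(\Gamma_{13}(x)+X_2)]+\Gamma_{23}(y)\big)\cap(X_1+X_3).\label{add}
\end{gather}

Put $Y_i=\Theta(X_i)$, so that $S=Y_1\oplus Y_2\oplus Y_3$. For $j=2,3$, the ideal $\Theta(\Gamma_{1j}(1))$ is a complement of both $Y_1$ and $Y_j$ in their sum. Hence it is the graph of an isomorphism. These isomorphisms identify the module $S$ with $Y_1^3$, and the ring $S$ with $M_3(S_0)$, where $S_0=\operatorname{End}_S(Y_1)$. Denoting the corresponding graphs by $\Gamma'_{ij}$, we can arrange that $\Theta(\Gamma_{1j}(1))=\Gamma'_{1j}(1)$.

Define $\varphi_{ij}:R_0\to S_0$ by $\Theta(\Gamma_{ij}(x))=\Gamma'_{ij}(\varphi_{ij}(x))$. By \eqref{mult},
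$$
\varphi_{ik}(yx)=\varphi_{jk}(y)\varphi_{ij}(x).
$$
Since $\Gamma_{j1}(1)=\Gamma_{1j}(1)$, this gives $\varphi_{ij}(1)=1$ for all $i\ne j$. Taking $x=1$ or $y=1$, we see that all $\varphi_{ij}$ equal one multiplicative map $\varphi$. It is additive by \eqref{add}. Applying $\varphi$ entrywise yields a unital ring homomorphism $\Phi:R\to S$.

The map $\Theta'(I)=\Phi(I)S$ from $L(R)$ to $L(S)$ preserves sums. It also preserves intersections. Indeed, if $e,f$ are idempotents, $u=(\one-f)e$ and $ugu=u$, then $eR\cap fR=e(\one-gu)R$, and these relations are preserved by $\Phi$. The maps $\Theta$ and $\Theta'$ agree on all $X_i$ and $\Gamma_{ij}(x)$. It remains to show that these ideals generate $L(R)$.

A principal right ideal is the sum of three column ideals
$$
C(x_1,x_2,x_3)=\{(x_1\xi,x_2\xi,x_3\xi):\xi\in X\}.
$$
Choose $y\in R_0$ with $x_1yx_1=x_1$. Then $C(x_1,x_2,x_3)$ is the sum of $C(0,x_2-x_2yx_1,x_3-x_3yx_1)$ and $C(x_1,x_2yx_1,x_3yx_1)$. The latter equals
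$$
(\Gamma_{21}(x_1)+X_2+X_3)\cap(\Gamma_{12}(-x_2y)+X_3)\cap(\Gamma_{13}(-x_3y)+X_2).
$$
Treat the former in the same way, using the second and then the third entry. Each step leaves one more zero entry, so the process ends. Hence $\Theta=\Theta'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lattice}]
Apply Theorem~\ref{main} to the homomorphism $\Phi$ of Lemma~\ref{coord}. Then $\Theta(p)=l(a\Psi(p)a^{-1})=l(a\Psi(p))$. If $\cM$ is countably decomposable, then $\Psi$ is normal, so its kernel in $\cM$ is $z\cM$ for a central projection $z$. As $\Theta(z)=0$, injectivity of $\Theta$ forces $z=0$. Conversely, an injective normal unital real $\ast$-homomorphism preserves orthocomplements and the joins $p\vee q=l(p+q)$. It therefore restricts to a lattice embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{deriv}]
Define a ring homomorphism $\Phi$ from $\cA$ into $M_2(S(\cN))=S(M_2(\cN))$, and a projection $E$, by
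$$
\Phi(x)=\begin{pmatrix}x&D(x)\\0&x\end{pmatrix},\qquad E=\begin{pmatrix}\one&0\\0&0\end{pmatrix}.
$$
Write $\Phi=a\Psi(\cdot)a^{-1}$ by Theorem~\ref{main}, and put $q=l(a^{-1}E)$. From $\Phi(x)E=E\Phi(x)E$ we get $(\one-q)\Psi(x)q=0$. Since $\Psi(\cA)$ is self-adjoint, $q$ commutes with it. So $F=aqa^{-1}$ is an idempotent commuting with $\Phi(\cA)$, and $l(F)=E$. Hence $F=\left(\begin{smallmatrix}\one&k\\0&0\end{smallmatrix}\right)$ for some $k\in S(\cN)$. The upper right entry of $F\Phi(x)=\Phi(x)F$ reads $D(x)+kx=xk$.
\end{proof}

\end{document}
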